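\documentclass[preprint,a4paper,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\chisp}{\chi_{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}

\title{Short proofs on the signed chromatic number of some classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signed graph is a graph whose edges are labeled positive or negative, and a homomorphism between signed graphs is a graph homomorphism under which every closed walk keeps its sign. Bensmail, Das, Nandi, Pierron, Sen and Sopena proved that every connected signed subcubic graph, apart from two signed $K_4$'s, maps to a particular signed graph $SP_5^+$ on six vertices.

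We give a short proof of this theorem, using the vertices of the regular icosahedron as colors. Its main step is that a tetrahedron surrounding the origin has a vertex on each side of every plane through the origin. We also give short counting proofs of their two uniqueness theorems, for planar and for triangle-free planar graphs, and of their lower bounds for $K_n$-minor-free graphs.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The theory of \textbf{homomorphisms of signed graphs} was developed by Naserasr, Rollov\'a and Sopena~\cite{NRS}, in the setting of Zaslavsky's signed graphs~\cite{Z}. A basic problem is to find a smallest signed graph to which all members of a given class map. Bensmail, Das, Nandi, Pierron, Sen and Sopena~\cite{BDNPSS} proved four main results on this problem. The one that solves it exactly for a class, and has the longest proof, concerns subcubic graphs (Theorem~\ref{th:cubic} below). Our principal aim is a simple proof of that theorem, and we treat the other three as well. We recall the definitions first, and then state each result and compare the old and new arguments.

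\subsection{Signed graphs and their homomorphisms}

All graphs are finite and simple. A \textit{signed graph} $(G,\sigma)$ consists of a graph $G$ and a sign $\sigma(e)\in\{+,-\}$ for each edge $e$. We identify the two signs with $\pm1$, and the sign of a walk is the product of the signs of its edges. For a sign $\alpha$, let $N^\alpha(v)$ be the set of vertices joined to $v$ by an edge of sign $\alpha$, and let $d^\alpha(v)=|N^\alpha(v)|$. To \textit{switch} a vertex is to reverse the signs of its edges. This leaves the sign of every closed walk unchanged.

An \textit{sp-homomorphism} (sign-preserving homomorphism) of $(G,\sigma)$ to $(T,\lambda)$ is a map $V(G)\to V(T)$ taking each edge to an edge of the same sign. A \textit{homomorphism} is a map that becomes an sp-homomorphism once suitable vertices of $G$ are switched. In particular, it preserves the signs of closed walks. The terms \textit{sp-isomorphic} and \textit{isomorphic} are used in the same way. The least order of a signed graph to which $(G,\sigma)$ has an sp-homomorphism is denoted by $\chisp((G,\sigma))$. The corresponding number for homomorphisms is the \textit{signed chromatic number} $\chi_s((G,\sigma))$.

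For a class $\mathcal F$ of graphs, $\chisp(\mathcal F)$ and $\chi_s(\mathcal F)$ are the maxima over all $(G,\sigma)$ with $G\in\mathcal F$. A signed graph to which all these $(G,\sigma)$ have an (sp-)homomorphism is an \textit{(sp-)bound} of $\mathcal F$. It is \textit{minimal} if none of its proper subgraphs has this property.

\subsection{Double switching graphs}

The \textit{double switching graph} of $(T,\lambda)$ has vertex set $V(T)\times\{+,-\}$. For each edge $uv$ of $T$ and all signs $\alpha,\beta$, it has an edge of sign $\alpha\beta\lambda(uv)$ between $(u,\alpha)$ and $(v,\beta)$. A signed graph has a homomorphism to $(T,\lambda)$ exactly when it has an sp-homomorphism to this double switching graph, the second coordinate recording which vertices are switched~\cite{BG,OPS}. Consequently,
\begin{equation}\label{eq:double}
\chisp((G,\sigma))\le 2\chi_s((G,\sigma)).
\end{equation}

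\subsection{Our contribution}

The results stated below are all due to Bensmail et al.~\cite{BDNPSS}. Our contribution lies in the proofs, which are independent of each other and, except for Theorem~\ref{th:minor}(i), self-contained. We know of no other proofs of Theorems~\ref{th:planar}, \ref{th:trianglefree} and~\ref{th:cubic} than those in~\cite{BDNPSS}. The signed graphs $SP_5^+$ and $SP_9^+$, of orders $6$ and $10$, are defined in Section~\ref{sec:prelim}.

\subsubsection*{Planar graphs}

Let $\mathcal P_3$ be the class of planar graphs. Every sp-bound of $\mathcal P_3$ has at least $20$ vertices (see~\cite{OPS}), and there is only one candidate for equality.

\begin{theorem}[\cite{BDNPSS}]\label{th:planar}
Every minimal sp-bound of $\mathcal P_3$ on $20$ vertices is sp-isomorphic to the double switching graph of $SP_9^+$.
\end{theorem}

Ochem, Pinlou and Sen~\cite{OPS} had proved this for sp-bounds that are assumed to be double switching graphs. The proof in~\cite{BDNPSS} uses their theorem and the uniqueness of the smallest sp-bound of outerplanar graphs, and excludes vertices of degree $19$ by a structural analysis. In Section~\ref{sec:planar} we keep one construction from that proof and then count triangles as in Goodman's formula~\cite{Goodman}. Neither of the two earlier theorems is needed.

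\subsubsection*{Triangle-free planar graphs}

Let $\mathcal P_4$ be the class of triangle-free planar graphs. Its bounds have at least six vertices~\cite{OPS}.

\begin{theorem}[\cite{BDNPSS}]\label{th:trianglefree}
Every bound of $\mathcal P_4$ on six vertices is isomorphic to $SP_5^+$.
\end{theorem}

The original proof builds a sequence of graphs from one gadget, tabulates the possible images of their vertices, and eliminates two remaining candidates. In Section~\ref{sec:trianglefree} we use five copies of the same gadget and a parity argument.

\subsubsection*{$K_n$-minor-free graphs}

Let $\mathcal F_n$ be the class of graphs with no $K_n$ minor.

\begin{theorem}[\cite{BDNPSS}]\label{th:minor}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item If $n\ge3$ and $k=5\binom{n-1}{2}$, then $\chi_s(\mathcal F_n)\le k2^{k-2}$ and $\chisp(\mathcal F_n)\le k2^{k-1}$.
\item $\chisp(\mathcal F_n)$ is at least $(2^{n+1}-5)/3$ for even $n$, and at least $(2^{n+1}-4)/3$ for odd $n$.
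\item $\chi_s(\mathcal F_n)$ is at least $(2^n-1)/3$ for even $n$, and at least $(2^n-2)/3$ for odd $n$.
\end{enumerate}
\end{theorem}

We include this result, in Section~\ref{sec:minor}, for completeness. Parts (i) and (iii) are deduced as in~\cite{BDNPSS}. For (ii) we stop their construction one step early and apply the Handshaking Lemma. This kind of argument is not new; compare the lower bounds for trees~\cite{NR} and for partial $k$-trees~\cite{FFHM}.

\subsubsection*{Subcubic graphs}

Montejano, Ochem, Pinlou, Raspaud and Sopena~\cite{MOPRS} showed that signed graphs of maximum average degree less than $3$ map to $SP_5^+$. The next theorem covers cubic graphs too.

\begin{theorem}[\cite{BDNPSS}]\label{th:cubic}
Let $(G,\sigma)$ be a signed graph of maximum degree at most $3$. If none of its components is isomorphic to the all-positive or the all-negative $K_4$, then $(G,\sigma)$ has a homomorphism to $SP_5^+$.
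\end{theorem}

\begin{corollary}[\cite{BDNPSS}]\label{cor:cubic}
The class of connected graphs of maximum degree at most $3$ has signed chromatic number $6$.
\end{corollary}

The proof in~\cite{BDNPSS} shows that a smallest counterexample is $2$-connected and cubic. It then excludes a diamond, a triangle, a $4$-cycle and a configuration on fourteen vertices, using two tables with $32$ cases in total.

In Section~\ref{sec:cubic}, two reductions suffice for cubic graphs. Each deletes three vertices, and neither needs a table. From~\cite{BDNPSS} we keep the device of adding edges of chosen signs before applying induction. Counting forbidden colors is also standard (see e.g.~\cite{JP}). The new point is Lemma~\ref{lem:blocked}(ii). Each of the three neighbors of a vertex forbids at most four of twelve colors, and this lemma lets us force two of the forbidden sets to overlap.

\section{Preliminaries on Paley graphs and the icosahedron}\label{sec:prelim}

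For $q\in\{5,9\}$, the \textit{signed Paley graph} $SP_q$ is the complete graph on $\mathbb F_q$ in which $ij$ is positive exactly when $i-j$ is a square. Adding a vertex $\infty$, joined positively to all others, gives $SP_q^+$. The positive edges of $SP_5$ form a $5$-cycle. The nonzero squares of $\mathbb F_9=\mathbb F_3(\sqrt{-1})$ are $\pm1$ and $\pm\sqrt{-1}$, so the positive edges of $SP_9$ form the Cartesian product of two triangles, which is the line graph of $K_{3,3}$.

The rest of this section is used only for Theorem~\ref{th:cubic}. It rests on the classical correspondence between $SP_5^+$ and the six diagonals of the icosahedron~\cite{LS,Seidel}.

Let $I\subset\mathbb R^3$ be the set of the twelve vertices of a regular icosahedron centered at the origin. We call them \textit{colors}. The set $N(x)$ of neighbors of a color $x$ induces a $5$-cycle, and $I$ is the disjoint union of $\{x\}$, $N(x)$, $-N(x)$ and $\{-x\}$. We choose the scale so that adjacent colors have inner product $1$. Thus, for $y\ne\pm x$,
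\[
\ip xy=\begin{cases}\phantom{-}1&\text{if $x$ and $y$ are adjacent,}\\ -1&\text{otherwise.}\end{cases}
\]

A \textit{coloring} of $(G,\sigma)$ is a map $f\colon V(G)\to I$ such that
\[
\ip{f(u)}{f(v)}=\sigma(uv),\qquad\text{that is,}\qquad f(v)\in N\bigl(\sigma(uv)f(u)\bigr),
\]
for every edge $uv$. In particular $f(u)\ne\pm f(v)$. Switching a vertex corresponds to negating its color, so it does not affect colorability.

\begin{observation}\label{obs:coloring}
A signed graph with a coloring has a homomorphism to $SP_5^+$.
\end{observation}

\begin{proof}
Fix a color $x$, and switch so that all colors used lie in $\{x\}\cup N(x)$. These six colors, with their inner products as signs, form $SP_5^+$.
\end{proof}

\begin{observation}\label{obs:common}
Two colors $x\ne\pm y$ have exactly two common neighbors $p,q$, and $\ip pq=-\ip xy$.
\end{observation}

\begin{proof}
If $y\in N(x)$, then $p,q$ are the two neighbors of $y$ on the $5$-cycle $N(x)$, and they are not adjacent. If $-y\in N(x)$, then $p,q$ are the two vertices at distance $2$ from $-y$ on this cycle, and they are adjacent.
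\end{proof}

\section{Proof of Theorem~\ref{th:planar}}\label{sec:planar}

Let $(T,\lambda)$ be a minimal sp-bound of $\mathcal P_3$ on $20$ vertices. Planarity is used only in the next lemma, whose construction comes from~\cite{BDNPSS}.

\begin{lemma}\label{lem:four}
For every edge $uv$ of $T$ and all signs $\alpha,\beta$, the set $N^\alpha(u)\cap N^\beta(v)$ contains a set $W$ of at least four vertices, each of which has both a positive and a negative neighbor in $W$.
\end{lemma}

\begin{proof}
By minimality, some planar $(G,\sigma)$ has no sp-homomorphism to $(T,\lambda)$ with the edge $uv$ deleted. Let $Q=q_0q_1\dots q_{40}$ be a path with alternating signs. For each edge $xy$ of $G$ and each pair of signs $(\gamma,\delta)$, add a copy of $Q$, and join all its vertices to $x$ with sign $\gamma$ and to $y$ with sign $\delta$. The result is obtained by gluing planar graphs along edges. So it is planar and has an sp-homomorphism to $(T,\lambda)$.

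Some edge of $G$ is sent onto $uv$, and hence some copy of $Q$ is sent into $N^\alpha(u)\cap N^\beta(v)$. Two of its $21$ vertices $q_0,q_2,\dots,q_{40}$ have the same image. This gives a closed walk of even length with alternating signs. Let $W$ be its vertex set. Every vertex of $W$ has neighbors of both signs in $W$. Then $|W|\ge3$, so $W$ spans at least two edges of each sign, and therefore $|W|\ge4$.
\end{proof}

\begin{lemma}\label{lem:goodman}
Every vertex $u$ of $T$ has $d^+(u)=d^-(u)=9$, and non-adjacent vertices are joined to each of the other $18$ vertices with opposite signs.
\end{lemma}

\begin{proof}
By minimality, $T$ has no isolated vertex. By Lemma~\ref{lem:four}, every vertex $u$ therefore has neighbors of both signs. Applying that lemma with $v\in N^\alpha(u)$ and both values of $\beta$ gives $d^\alpha(u)\ge1+4+4=9$. So the non-edges of $T$ form a matching, of size $m\le10$ say. Thus $T$ has $190-m$ edges and $\binom{20}3-18m=1140-18m$ triangles.

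The number of paths consisting of one positive and one negative edge is
\[
\sum_u d^+(u)d^-(u)=81\cdot2m+90(20-2m)=1800-18m.
\]
Let $s$ of them have non-adjacent ends, so that $s\le18m$. A triangle with edges of both signs contains exactly two such paths. Hence the number of triangles with three equal signs is
\[
t=1140-18m-\frac{1800-18m-s}{2}=240-\frac{18m-s}{2}\le240.
\]
By Lemma~\ref{lem:four}, each edge lies in at least four of these triangles, so $3t\ge4(190-m)\ge720$. Equality holds throughout. Thus $m=10$ and $s=18m$, which is the claim.
\end{proof}

Fix a vertex $v$ and let $P=N^+(v)$. By Lemma~\ref{lem:goodman}, $P\cup\{v\}$ is a clique containing one end of each non-edge, and $(T,\lambda)$ is its double switching graph. So the next lemma finishes the proof of Theorem~\ref{th:planar}.

\begin{lemma}
The set $P$ induces a signed graph sp-isomorphic to $SP_9$.
\end{lemma}

\begin{proof}
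Let $\Gamma$ be the graph of positive edges on $P$, and let $u\in P$. By Lemma~\ref{lem:four}, the sets $A=P\cap N^+(u)$ and $B=P\cap N^-(u)$ have exactly four vertices each. As $u$ is arbitrary, $\Gamma$ is $4$-regular. By the same lemma, each vertex of $A$ has a positive neighbor in $A$, hence at most two in $B$. Each vertex of $B$ has a negative neighbor in $B$, hence at least two positive neighbors in $A$. Since $|A|=|B|$, these estimates are tight, and each vertex of $A$ has exactly one positive neighbor in $A$.

So every edge of $\Gamma$ lies in exactly one triangle. There are six triangles, two through each vertex. Regard each vertex of $\Gamma$ as an edge joining its two triangles. This exhibits $\Gamma$ as the line graph of a simple cubic graph on six vertices. That graph is triangle-free, since a triangle in it would give a seventh triangle of $\Gamma$. Hence it is $K_{3,3}$.
\end{proof}

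\section{Proof of Theorem~\ref{th:trianglefree}}\label{sec:trianglefree}

Let $(T,\lambda)$ be a bound of $\mathcal P_4$ on six vertices, and suppose first that $T$ is complete. For distinct vertices $i,j$, let $\nu(i,j)\in\{0,\dots,4\}$ be the number of negative paths of length $2$ from $i$ to $j$. We will show that $\nu$ is always $2$.

Let $(H,\pi)$ be the gadget of~\cite{BDNPSS}, drawn in Figure~\ref{fig:gadget}. It consists of the complete bipartite graph between $\{x,y\}$ and $\{a_1,a_2,d_1,d_2\}$, together with two paths $a_1aa_2$ and $d_1dd_2$. Its negative edges are $yd_1$, $yd_2$, $aa_2$ and $dd_2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,every node/.style={draw,circle,inner sep=0pt,minimum size=6mm}]
\node (x) at (0,1.7) {$x$};
\node (y) at (0,-1.7) {$y$};
\node (a1) at (-4,0) {$a_1$};
\node (a) at (-2.4,0) {$a$};
\node (a2) at (-0.8,0) {$a_2$};
\node (d1) at (0.8,0) {$d_1$};
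\node (d) at (2.4,0) {$d$};
\node (d2) at (4,0) {$d_2$};
\draw (x)--(a1) (x)--(a2) (x)--(d1) (x)--(d2) (y)--(a1) (y)--(a2) (a1)--(a) (d1)--(d);
\draw[dashed] (y)--(d1) (y)--(d2) (a)--(a2) (d)--(d2);
\end{tikzpicture}
\caption{The gadget $(H,\pi)$, with its negative edges dashed.}\label{fig:gadget}
\end{figure}

\begin{observation}\label{obs:gadget}
Every homomorphism $g$ of $(H,\pi)$ to $(T,\lambda)$ has the following properties:
\begin{enumerate}[(i)]
\item $g$ maps $\{x,y,a_1,a_2,d_1,d_2\}$ bijectively onto $V(T)$, and $g(a)\notin\{g(x),g(y)\}$;
\item $\nu(g(x),g(y))=2$;
\item $1\le\nu(i,j)\le3$ for all distinct $i,j\notin\{g(x),g(y)\}$.
\end{enumerate}
\end{observation}

\begin{proof}
A closed walk of length $4$ that is not a cycle is positive, so negative $4$-cycles are mapped to negative $4$-cycles. The cycles $xa_kyd_\ell$ (for $k,\ell\in\{1,2\}$), $xa_1aa_2$, $ya_1aa_2$ and $xd_1dd_2$ are negative, which gives (i). The cycles $xa_kyd_\ell$ show that the paths of length $2$ from $g(x)$ to $g(y)$ through $g(a_1),g(a_2)$ have one sign, and those through $g(d_1),g(d_2)$ the other. This is (ii). Finally, any two of $a_1,a_2,d_1,d_2$ are opposite on one of the listed cycles, which gives (iii).
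\end{proof}

\begin{lemma}\label{lem:nu}
We have $\nu(i,j)=2$ for all distinct $i,j\in V(T)$.
\end{lemma}

\begin{proof}
The pairs $(x,a)$, $(a_1,a_2)$, $(a_2,d_1)$ and $(d_1,d_2)$ are diagonals of the four distinct faces $xa_1aa_2$, $ya_1aa_2$, $xa_2yd_1$ and $xd_1dd_2$ of $H$. Put a new copy of $(H,\pi)$ in each of these faces, identifying its vertices $x,y$ with the corresponding pair. The result is planar and bipartite, so it has a homomorphism $g$ to $(T,\lambda)$. Vertex names below refer to the original copy.

Let $\rho(i)$ be the product of the signs of the five edges of $T$ at $i$. Then
\[
\rho(i)\rho(j)=(-1)^{\nu(i,j)}.
\]
By Observation~\ref{obs:gadget}(ii), applied to all five copies, $\rho\circ g$ is constant on $\{x,y,a\}$ and on $\{a_1,a_2,d_1,d_2\}$. By (i), the images of these two sets intersect and cover $V(T)$. So $\rho$ is constant, and every $\nu(i,j)$ is even.

Any pair $\{i,j\}$ misses the image of at least one of $\{x,y\}$, $\{a_1,a_2\}$ and $\{d_1,d_2\}$, since these three images are disjoint. Applying (iii) to the corresponding copy gives $1\le\nu(i,j)\le3$. Hence $\nu(i,j)=2$.
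\end{proof}

Switch so that all edges at some vertex $\infty$ are positive; the result is still a bound. Since $\nu(\infty,i)=2$, every other vertex $i$ has two negative and two positive edges in $T-\infty$. The positive edges of $T-\infty$ thus form a $5$-cycle, and we have obtained $SP_5^+$.

Finally, suppose that $T$ has a non-edge $ij$. Add all missing edges, in two ways that differ only in the sign of $ij$. Both results are complete bounds, but their values of $\nu(i,k)$ differ for any third vertex $k$. This contradicts Lemma~\ref{lem:nu}, and Theorem~\ref{th:trianglefree} follows.

\section{Proof of Theorem~\ref{th:minor}}\label{sec:minor}

Part (i) combines known results. Every graph in $\mathcal F_n$ has an acyclic $k$-coloring, that is, a proper $k$-coloring with no $2$-colored cycle, for $k=5\binom{n-1}2$~\cite{HOQRS}. Every signed graph with an acyclic $k$-coloring has an sp-homomorphism to a certain signed graph of order $k2^{k-1}$~\cite{AM}, and this target is a double switching graph~\cite{OPS}.

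For (ii), let $b_n$ be the claimed bound. Then $b_2=1$, and $b_{n+1}$ equals $2b_n+1$ if $b_n$ is even and $2b_n+2$ if $b_n$ is odd. We construct $(G_n,\sigma_n)$ with $G_n\in\mathcal F_n$ and $\chisp((G_n,\sigma_n))\ge b_n$, starting with $G_2=K_1$.

Let $S$ consist of two disjoint copies of $(G_n,\sigma_n)$ and a \textit{root}, joined positively to every vertex of the first copy and negatively to every vertex of the second. Then $S$ has no $K_{n+1}$ minor. Form $(G_{n+1},\sigma_{n+1})$ from a central copy of $S$ by identifying each of its vertices with the root of a further copy. Since $K_{n+1}$ is $2$-connected, $G_{n+1}\in\mathcal F_{n+1}$.

Consider an sp-homomorphism of $(G_{n+1},\sigma_{n+1})$ to some $(T,\lambda)$. In each copy of $S$, the root and the two copies of $G_n$ have disjoint images. So the central copy has at least $2b_n+1$ images. Each of these is the image of a root, and thus has at least $b_n$ neighbors of each sign. If $|V(T)|=2b_n+1$, the positive edges of $T$ therefore form a $b_n$-regular graph of odd order, and $b_n$ is even. Hence $|V(T)|\ge b_{n+1}$.

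Part (iii) says that $\chi_s(\mathcal F_n)\ge\lceil b_n/2\rceil$, which follows from (ii) and~\eqref{eq:double}.

\section{Proof of Theorem~\ref{th:cubic}}\label{sec:cubic}

We need two facts about the icosahedron. The first one serves to color triangles.

\begin{lemma}\label{lem:pentagon}
Let $y\ne z$ and $p\notin\{\pm y,\pm z\}$ be colors, and let $\varepsilon$ be a sign. Then there are $q\in N(p)\cap N(y)$ and $r\in N(p)\cap N(z)$ with $\ip qr=\varepsilon$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:common}, $Y=N(p)\cap N(y)$ and $Z=N(p)\cap N(z)$ have two elements each. Also $Y\ne Z$, since otherwise the two colors of $Y$ would have three common neighbors $p,y,z$. For either value of $\varepsilon$, the pairs in $N(p)$ with inner product $\varepsilon$ form a $5$-cycle $C$. If $Y$ is an edge of $C$, then four vertices of $C$ have a $C$-neighbor in $Y$. Otherwise all three vertices outside $Y$ have one. In both cases, one of these vertices lies in $Z$.
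\end{proof}

The second fact concerns the colors forbidden by a vertex with two colored neighbors. For colors $x\ne-y$, let
\[
B(x,y)=\{z\in I: N(x)\cap N(y)\cap N(z)=\emptyset\}.
\]

\begin{lemma}\label{lem:blocked}
The sets $B(x,y)$ have the following properties:
\begin{enumerate}[(i)]
\item $B(x,y)$ contains at most four colors, no two of them opposite;
\item if $\ip xy=1$ and $\ip{x'}{y'}=-1$, then $B(x,y)\cap B(x',y')\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Observation~\ref{obs:common} throughout. It gives $B(x,x)=\{-x\}$. Now let $x\ne\pm y$, and let $p,q$ be their common neighbors. Then $B(x,y)$ consists of the colors adjacent to neither $p$ nor $q$. A color $z\notin\{\pm p,\pm q\}$ has this property exactly when $-z$ is adjacent to both, that is, when $-z\in\{x,y\}$. Among $\pm p,\pm q$, the colors with this property are $\varepsilon p$ and $\varepsilon q$, where $\varepsilon=-\ip pq=\ip xy$. Hence
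\[
B(x,y)=\{-x,\,-y,\,\varepsilon p,\,\varepsilon q\},
\]
and (i) follows.

In (ii), we have $B(x,y)=\{-x,-y,p,q\}$, where $xyp$ and $xyq$ are the two faces on the edge $xy$. The half-turn about the axis through $x+y$ exchanges these faces, so $p+q=t(x+y)$ for some real $t$. Moreover $t>0$, because $\ip{p+q}{x+y}=4$. Thus a combination of the four vectors of $B(x,y)$ with positive coefficients is zero. As these vectors span $\mathbb R^3$, for every nonzero $w\in\mathbb R^3$ there is a $z\in B(x,y)$ with $\ip zw<0$.

Take $w=p'+q'$, where $p',q'$ are the common neighbors of $x',y'$. These two colors are adjacent. A neighbor of $p'$ is therefore different from $-q'$, so its inner product with $w$ is at least $1-1=0$. The same holds for a neighbor of $q'$. Hence $z$ is adjacent to neither $p'$ nor $q'$, which means that $z\in B(x',y')$.
\end{proof}

Call a signed graph \textit{admissible} if it has maximum degree at most $3$ and every $K_4$ in it contains a negative $4$-cycle. The signed graphs in Theorem~\ref{th:cubic} are admissible. Indeed, a $K_4$ in a subcubic graph is a component. If all its $4$-cycles are positive, switch so that the edges at one vertex are positive. The other three edges then have equal signs, and after possibly switching that vertex, all six do.

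By Observation~\ref{obs:coloring}, it suffices to show that every admissible signed graph has a coloring. Let $(G,\sigma)$ be a counterexample with the fewest vertices.

\begin{observation}\label{obs:separate}
Let $X\subset V(G)$, and let $s,t$ be distinct vertices outside $X$, each with a neighbor in $X$. Then $G-X$ has a coloring $f$ with $f(s)\ne\pm f(t)$.
\end{observation}

\begin{proof}
Add the edge $st$ to $G-X$ if it is absent. If the new edge completes a $K_4$, choose its sign so that a $4$-cycle through it is negative. The result is admissible, so it has a coloring by minimality.
\end{proof}

\begin{lemma}\label{lem:reduce}
The graph $G$ is cubic and triangle-free.
\end{lemma}

\begin{proof}
If a vertex $v$ has degree at most $1$, then any coloring of $G-v$ extends to $v$. If $v$ has exactly two neighbors $s,t$, color $G-v$ as in Observation~\ref{obs:separate}, and give $v$ a common neighbor of $\sigma(vs)f(s)$ and $\sigma(vt)f(t)$. So $G$ is cubic.

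Suppose that $X=\{v,a,b\}$ induces a triangle, and let $v',a',b'$ be the respective neighbors outside $X$. If these are not all equal, choose the names so that $a'\ne b'$. If they are all equal, we have a $K_4$, and we choose the names so that the $4$-cycle $vaa'b$ is negative. Switch $a$ and $b$ as needed to make $va$ and $vb$ positive. Then $G-X$ has a coloring $f$ for which
\[
y=\sigma(aa')f(a')\qquad\text{and}\qquad z=\sigma(bb')f(b')
\]
are distinct. In the first case this follows from Observation~\ref{obs:separate}, and in the second case any coloring gives $y=-z$.

Among the five neighbors of $\sigma(vv')f(v')$, choose $p\notin\{\pm y,\pm z\}$. Take $q,r$ from Lemma~\ref{lem:pentagon} with $\varepsilon=\sigma(ab)$. Giving $v,a,b$ the colors $p,q,r$ extends $f$ to $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cubic}]
Choose an edge $vc$ that lies on a cycle of $G$, and let $a,b$ be the other neighbors of $v$. Switch so that the three edges at $v$ are positive. For $u\in\{a,b,c\}$, let $u_1,u_2$ be the neighbors of $u$ other than $v$. By Lemma~\ref{lem:reduce}, they are non-adjacent and lie outside $\{v,a,b,c\}$. Form $G'$ from $G-\{v,a,b\}$ by adding
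\begin{itemize}
\item the edge $a_1a_2$ with sign $\sigma(aa_1)\sigma(aa_2)$, and
\item the edge $b_1b_2$ with sign $-\sigma(bb_1)\sigma(bb_2)$, unless $\{b_1,b_2\}=\{a_1,a_2\}$.
\end{itemize}
The graph $G'$ is subcubic, and we claim that it has no $K_4$. Since $G$ is triangle-free, a $K_4$ would contain two disjoint new edges, and its vertices would be $a_1,a_2,b_1,b_2$. Then $vc$ would be the only edge of $G$ leaving $\{v,a,b,a_1,a_2,b_1,b_2\}$, although it lies on a cycle. So $G'$ is admissible and has a coloring $f$.

For $u\in\{a,b,c\}$, put
\[
x_u=\sigma(uu_1)f(u_1),\qquad y_u=\sigma(uu_2)f(u_2),\qquad B_u=B(x_u,y_u).
\]
The sets $B_u$ are defined, since $x_u\ne-y_u$. For $u\in\{a,b\}$ this holds because $u_1u_2$ is an edge of $G'$, and for $u=c$ because $f(c)$ is a common neighbor of $x_c$ and $y_c$.

It is enough to find a color $z\notin B_a\cup B_b\cup B_c$. We can then give $v$ the color $z$, and give each $u\in\{a,b,c\}$ a common neighbor of $x_u,y_u,z$, discarding the old color of $c$. As $a,b,c$ are pairwise non-adjacent, this is a coloring of $G$.

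The sign of $a_1a_2$ was chosen so that $\ip{x_a}{y_a}=1$. If $\ip{x_b}{y_b}=-1$, then Lemma~\ref{lem:blocked} gives
\[
|B_a\cup B_b\cup B_c|\le(4+4-1)+4<12,
\]
and $z$ exists. Otherwise $\ip{x_b}{y_b}=1$, so the second edge was not added, and we may assume that $b_1=a_1$ and $b_2=a_2$. Then $(x_b,y_b)=\pm(x_a,y_a)$, and hence $B_b=\pm B_a$. By Lemma~\ref{lem:blocked}(i), $B_a\cup B_b$ misses one of the six pairs of opposite colors, and $B_c$ contains at most one color of that pair. Again $z$ exists. Thus $G$ has a coloring, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
The upper bound follows from Theorem~\ref{th:cubic}, as the two exceptions have only four vertices. For the lower bound, take the standard example of $K_{3,3}$ whose negative edges form a perfect matching. Any two of its vertices are adjacent or opposite on a negative $4$-cycle, so every homomorphism of this signed graph is injective.
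\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{th:cubic} needs no more about the target than Observation~\ref{obs:common} and Lemmas~\ref{lem:pentagon} and~\ref{lem:blocked}. Larger Paley targets also correspond to systems of equiangular lines~\cite{LS,Seidel}. It would be interesting to know whether forced overlaps between forbidden sets can improve the bounds of~\cite{DJMP} for maximum degree $4$ or $5$. Theorems~\ref{th:planar} and~\ref{th:trianglefree} each identify a unique candidate, and the proofs above do not decide whether these candidates are in fact bounds.

\end{document}
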